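\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\p}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\lag}{\textsc{LagGreedy}\xspace}
\newcommand{\knap}{\textsc{LagKnapsack}\xspace}
\newcommand{\unmax}{\textsc{SubmodMax}\xspace}

\title{Submodular Maximization subject to a Knapsack Constraint:\\
A Short Proof of Near-optimal Adaptive Complexity}
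\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{adaptive complexity} of a submodular maximization algorithm counts the batches of value queries that it must ask one after another. Amanatidis et al.\ showed that a non-monotone submodular function can be maximized under a knapsack constraint within a factor $9.465+\e$, using $O(\log n)$ batches and $\tilde O(n^2)$ queries. We give a short, self-contained proof of this result by means of a simpler algorithm. It scans the elements in random order and tests the $j$-th one against the solution as it stood at position $j/(1+\e)$. This lag makes the scan parallel, and a counting argument shows that it causes few mistakes. The proof gives a factor $9+\e$ with $O(\log n)$ adaptivity and only $O(n\log n)$ queries. Adding a known routine for unconstrained maximization lowers the factor to $6+\e$.
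\end{abstract}

\section{Introduction}

Many selection tasks, from summarizing data to seeding a social network, ask for a set of limited total cost that maximizes an objective with diminishing returns. When redundancy is penalized, the objective is submodular but not monotone. Greedy methods handle such tasks well, but each of their choices has to wait for the previous one. \citet{BS18} proposed to measure this waiting by the \emph{adaptive complexity}, the number of successive rounds of value queries. They proved that a constant approximation on $n$ elements needs $\Omega(\log n/\log\log n)$ rounds, already for monotone objectives and unit costs.

For non-monotone objectives and arbitrary costs, this bound was nearly matched by \citet{AFLLMR21}. Their main theorem (Theorem~1 of the revised arXiv version) gives, for every $\e\in(0,1)$, a randomized combinatorial algorithm with
\[
\text{factor } 9.465+O(\e),\qquad
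O\Big(\frac{\log n}{\e}\Big)\text{ rounds},\qquad
O\Big(\frac{n^2}{\e^3}\log^2 n\,\log\frac1\e\Big)\text{ queries}.
\]

\paragraph{Contribution.}
We give an elementary proof of this guarantee, in the same model and under the same hypotheses. The simplification comes from changing the algorithm, and we do not reanalyze their procedure \textsc{ParKnapsack}. We obtain
\begin{itemize}
\item a $(9+O(\e))$-approximation algorithm, \knap, with $O(\frac1\e\log n)$ rounds and $O(\frac n\e\log n)$ queries (Theorem~\ref{thm:main}). The proof uses only the basic inequalities for submodular functions and linearity of expectation.
\item a factor $3+O(\e)$ for the same algorithm on monotone objectives (Theorem~\ref{thm:monotone}).
\item a variant with factor $6+O(\e)$, again with $O(\log n)$ rounds and $O(n\log n)$ queries for constant $\e$ (Theorem~\ref{thm:six}). This is the only place where an outside result is used.
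\end{itemize}
To our knowledge, logarithmic adaptivity and nearly linear query complexity had not been achieved together for this problem. Table~\ref{tab:results} lists the earlier bounds.

\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
Reference & Approx. & Adaptivity & Queries\\
\midrule
\citet{ENV19} & $e+\e$ & $O(\log^2 n)$ & $\mathrm{poly}(n)$\\
\citet{AFLLMR21} & $9.465+\e$ & $O(\log n)$ & $\tilde O(n^2)$\\
\citet{AFLLMR21} & $9.465+\e$ & $O(\log^2 n)$ & $\tilde O(n)$\\
\citet{Cui23} & $8+\e$ & $O(\log n)$ & $\tilde O(n^2)$\\
\citet{Cui23} & $8+\e$ & $O(\log^2 n)$ & $\tilde O(n)$\\
\citet{Tran24} & $7+\e$ & $O(\log n)$ & $\tilde O(n^2)$\\
\midrule
Theorem~\ref{thm:main} & $9+\e$ & $O(\log n)$ & $O(n\log n)$\\
Theorem~\ref{thm:six} & $6+\e$ & $O(\log n)$ & $O(n\log n)$\\
\bottomrule
\end{tabular}
\caption{Low-adaptivity algorithms for non-monotone objectives under a knapsack constraint. Here $\e$ is a constant and $\tilde O$ suppresses powers of $\log n$.}
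\label{tab:results}
\end{table}

\paragraph{Technical Challenges.}
Elements chosen in the same round may destroy each other's value, or exceed the budget together. \citet{AFLLMR21} control this by searching, in every round, for a safe prefix of a random feasible sequence. The search has two stopping rules, one for costs and one for negative marginals. Its analysis needs a filtration argument for the value gained, a charging argument for the elements left over, and a potential argument for the number of rounds. The potential depends on the spread of the costs, so cheap elements are passed to a separate algorithm. Finally, non-monotonicity is handled by subsampling, which has to be reconciled with the randomness of the search through two kinds of independent repetitions.

We do not search for safe batches. We fix the batches in advance, let mistakes happen, and count them. Take an element $x$ and move it through a fixed ordering of the other elements. By submodularity, it deserves to be accepted in the first $k$ positions, for some $k$, and in no others. Because of the lag it is accepted up to position $(1+\e)k$. Hence a wrong acceptance of $x$ is at most $\e$ times as likely as a right one. This holds for each element separately, so neither the spread of the costs nor the size of the negative marginals plays any role.

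\paragraph{Related Work.}
The closest results are those of \citet{AFLLMR21}, \citet{Cui23} and \citet{Tran24}. The last two improve the factor, but keep the prefix search with its two stopping rules, as well as the separate treatment of cheap elements. That search descends from the adaptive sequencing of \citet{BRS19}. For cardinality constraints, \citet{CK24} give a prefix search with linearly many queries in expectation. Like them, we keep a larger set for rejecting elements and a smaller one for certifying value.

The idea of replacing a search by a fixed, slowly growing sampling schedule appears in the parallel set cover and matching algorithms of \citet{DDLM24}, which are the nearest relatives of our scan. Running a greedy algorithm on successive prefixes of a random order is older, see \citet{BFS12}. What we add is the lagged threshold test and its analysis in Lemma~\ref{lem:lag}.

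The rest of our algorithm is standard. Two disjoint greedy solutions, plus an unconstrained step inside the first one, is the scheme of \citet{GRST10}, whose parallel versions include those of \citet{CK24} and \citet{Cui23}. Guessed density thresholds for knapsack constraints are used by \citet{BV14} and \citet{MBK16}. Our unconstrained step is the random subset of \citet{FMV11}.

\section{Preliminaries}

Let $\N$ be a set of $n\ge2$ elements and let $f:2^{\N}\to\mathbb{R}_{\ge0}$. Write $f(x\,|\,S)=f(S\cup\{x\})-f(S)$. We assume that $f$ is \emph{submodular}: $f(x\,|\,U)\ge f(x\,|\,V)$ whenever $U\subseteq V$ and $x\notin V$. We do not assume that $f(\emptyset)=0$.

\paragraph{The knapsack problem.}
We are given a budget $B>0$ and a cost $c(x)\in[0,B]$ for each element. A set $S$ is \emph{feasible} if $c(S)=\sum_{x\in S}c(x)\le B$. Let $O$ be a feasible set of maximum value and let $\OPT=f(O)$. We write $\ALG$ for the expected value of an algorithm's output. An $\alpha$-approximation algorithm always outputs a feasible set and satisfies $\OPT\le\alpha\cdot\ALG$.

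\paragraph{Rounds and queries.}
The costs are known, while $f$ is available only through an oracle that returns $f(S)$ when given $S$.

\begin{definition}[Adaptive and query complexity]
An algorithm has \emph{adaptive complexity} at most $r$ if its queries can be split into $r$ rounds so that no query depends on an answer from the same or a later round. Its \emph{query complexity} is the number of queries in all rounds together.
\end{definition}

\paragraph{Basic inequalities.}
We use two familiar forms of submodularity. For all $U,V\subseteq\N$,
\begin{align}
f(U)+f(V)&\ge f(U\cup V)+f(U\cap V),\label{eq:lattice}\\
f(U\cup V)&\le f(U)+\sum_{x\in V\setminus U}f(x\,|\,U).\label{eq:marginals}
\end{align}
Since $f\ge0$, either term on the right of \eqref{eq:lattice} may be dropped. The next two lemmas go back to \citet{FMV11} and \citet{GRST10}, respectively. We include their proofs.

\begin{lemma}\label{lem:half}
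If $C\subseteq S$ and $R$ is a uniformly random subset of $S$, then $f(C)+f(S)\le4\,\E{f(R)}$.
\end{lemma}
\begin{proof}
Let $R'=S\setminus R$, and let $\triangle$ denote symmetric difference. Each of $R$, $R\triangle C$, $R'$ and $R'\triangle C$ is a uniformly random subset of $S$. By \eqref{eq:lattice},
\[
f(R)+f(R\triangle C)+f(R')+f(R'\triangle C)\ge f(R\cup C)+f(R'\cup C)\ge f(S)+f(C).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:two}
If $S_1\cap S_2=\emptyset$ and $Q=O\setminus S_1$, then $f(O)\le f(O\cap S_1)+f(S_1\cup Q)+f(S_2\cup Q)$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:lattice} twice, using $O=(O\cap S_1)\cup Q$ and $Q=(S_1\cup Q)\cap(S_2\cup Q)$.
\end{proof}

\section{Non-Monotone Submodular Maximization}\label{sec:main}

Section~\ref{sec:lag} analyzes the lagged scan, \lag. Section~\ref{sec:knap} combines two such scans into \knap and proves the main theorem.

\subsection{{\normalfont\textsc{LagGreedy}}: Deciding on old information}\label{sec:lag}

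Fix a threshold $\tau\ge0$. We call an element $x\notin U$ \emph{good for $U$} if
\[
c(U)+c(x)\le B\qquad\text{and}\qquad f(x\,|\,U)\ge\tau\,c(x).
\]
Submodularity and the non-negativity of the costs give:
\begin{equation}\label{eq:good}
\text{if $x$ is good for $U$, then $x$ is good for every subset of $U$.}
\end{equation}

\lag goes through a random ordering $x_1,\dots,x_m$ of its input and builds a set $S$ of accepted elements. For real $t>0$, write
\[
S^{<t}=\{x_i\in S: i<t\}.
\]
The usual threshold greedy would test $x_j$ against $S^{<j}$. We test it against the older set $S^{<j/(1+\e)}$, so $S$ may be infeasible and may contain harmful elements. Afterwards we collect in $A$ the elements that also pass the up-to-date test.

\begin{algorithm}[ht]
\caption{$\lag(X,\tau,\e)$}
\begin{algorithmic}[1]
\STATE \textbf{Input:} set $X\subseteq\N$, threshold $\tau\ge0$, precision $\e\in(0,1)$
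\STATE Let $x_1,\dots,x_m$ be a uniformly random ordering of $X$, and let $S\gets\emptyset$
\FOR{$j=1,\dots,m$}
\STATE \textbf{if} $x_j$ is good for $S^{<j/(1+\e)}$ \textbf{then} $S\gets S\cup\{x_j\}$
\ENDFOR
\STATE $A\gets\{x_j: x_j\text{ is good for }S^{<j}\}$
\STATE \textbf{return} $(S,A)$
\end{algorithmic}
\end{algorithm}

Although the loop is written sequentially, the lag lets us run it in few rounds.

\begin{lemma}\label{lem:rounds}
\lag can be run with at most $\log_{1+\e}n+2$ rounds and $4n$ queries.
\end{lemma}
\begin{proof}
In round $r=0,1,\dots,\lfloor\log_{1+\e}n\rfloor$, decide all positions $j$ with $(1+\e)^r\le j<(1+\e)^{r+1}$. Their tests need only the decisions at positions below $(1+\e)^r$, which were made in earlier rounds. One further round computes $A$. Every element is tested twice, with two queries per test.
\end{proof}

The two usual properties of a threshold greedy solution are now shared between $A$ and $S$.

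\begin{lemma}\label{lem:sure}
In every run of \lag:
\begin{itemize}
\item[(i)] $A\subseteq S$, the set $A$ is feasible, and $f(A)\ge\tau\,c(A)$;
\item[(ii)] no element of $X\setminus S$ is good for $S$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $S^{<j/(1+\e)}\subseteq S^{<j}\subseteq S$, property \eqref{eq:good} gives both $A\subseteq S$ and (ii). It then also shows that each element of $A$ is good for the set of its predecessors in $A$. The cost condition for the last element gives $c(A)\le B$. Summing the marginal conditions gives $f(A)-f(\emptyset)\ge\tau\,c(A)$.
\end{proof}

It remains to show that the two sets are close. This is the key step.

\begin{lemma}\label{lem:lag}
The output of \lag satisfies $\E{c(S\setminus A)}\le\e\,\E{c(A)}$.
\end{lemma}
\begin{proof}
Fix $x\in X$ and condition on the relative order $y_1,\dots,y_{m-1}$ of the other elements. The position $j$ of $x$ is then uniform in $\{1,\dots,m\}$. Let $Y$ be the set that the loop accepts when run on $y_1,\dots,y_{m-1}$ alone, and let $Y^{<t}=\{y_i\in Y:i<t\}$. These sets do not depend on $j$. The runs with and without $x$ agree before position $j$, so $S^{<t}=Y^{<t}$ for all $t\le j$.

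The sets $Y^{<t}$ grow with $t$, and $Y^{<t}=Y^{<\lceil t\rceil}$. By \eqref{eq:good}, there is thus an integer $k\in\{0,\dots,m\}$, independent of $j$, such that for $0<t\le m$ the element $x$ is good for $Y^{<t}$ exactly when $t\le k$. Taking $t=j$ and $t=j/(1+\e)$, we get
\[
x\in A\iff j\le k,\qquad\qquad x\in S\iff j\le(1+\e)k.
\]
So $k$ positions put $x$ in $A$, and at most $\e k$ positions put it in $S\setminus A$. Removing the conditioning, $\p{x\in S\setminus A}\le\e\,\p{x\in A}$. Multiply by $c(x)$ and sum over $x\in X$.
\end{proof}

\subsection{{\normalfont\textsc{LagKnapsack}}: The full algorithm}\label{sec:knap}

\knap tries, in parallel, several guesses $v$ for the value it can reach. For each guess it scans the ground set, scans the rejected elements once more, and draws a random subset of the elements accepted by the first scan. Each of these steps uses fresh randomness.

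\begin{algorithm}[ht]
\caption{\knap}
\begin{algorithmic}[1]
\STATE \textbf{Input:} precision $\e\in(0,1)$
\STATE Let $T_0$ maximize $f$ among the sets with at most one element, and let $M\gets f(T_0)$
\FOR{$\ell=0,1,\dots,\lfloor\log_{1+\e}n\rfloor$ in parallel}
\STATE $v\gets(1+\e)^\ell M$, \ $\tau\gets2v/B$
\STATE $(S_1,A_1)\gets\lag(\N,\tau,\e)$
\STATE $(S_2,A_2)\gets\lag(\N\setminus S_1,\tau,\e)$
\STATE $R\gets$ a uniformly random subset of $S_1$
\ENDFOR
\STATE \textbf{return} the best feasible set $T$ among $T_0$ and all the sets $S_1,S_2,A_1,A_2,R$ above
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For every $\e\in(0,1)$, \knap has approximation factor $9(1+\e)(1+2\e)\le 9+45\e$. In every run it uses $O(\frac1\e\log n)$ adaptive rounds and $O(\frac n\e\log n)$ value queries.
\end{theorem}
\begin{proof}
There are $O(\frac1\e\log n)$ parallel guesses, each with two consecutive calls to \lag. Finding $T_0$ and comparing the candidates take one round each. The complexity bounds therefore follow from Lemma~\ref{lem:rounds}.

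We turn to the approximation factor. If $M\ge\OPT/9$, then $T_0$ is good enough. Otherwise, since $\OPT\le nM$ by \eqref{eq:marginals} and $f(\emptyset)\ge 0$, some guess $v$ satisfies
\[
M\le v\le\OPT/9<(1+\e)v.
\]
From now on $\tau,S_1,S_2,A_1,A_2,R$ refer to this guess. Let $D=c(S_1\setminus A_1)+c(S_2\setminus A_2)$ be the cost of its mistakes. Let $W$ be the conditional expectation of $f(T)$ given the two orderings drawn for this guess, so that $\E{W}=\ALG$.

\begin{claim}\label{cl:main}
For every outcome of the two orderings, $W\ge v-\tau D$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:main}]
Suppose first that $c(S_i)>B/2$ for some $i\in\{1,2\}$. By Lemma~\ref{lem:sure}(i),
\[
W\ge f(A_i)\ge\tau\,c(A_i)\ge\tau\,(B/2-D)=v-\tau D.
\]

Suppose now that $c(S_1),c(S_2)\le B/2$, so that $S_1$, $S_2$ and $R$ are feasible. The set $Q=O\setminus S_1$ lies in the input of both scans. For $i\in\{1,2\}$, every $x\in Q\setminus S_i$ satisfies $f(x\,|\,S_i)\le\tau\,c(x)$. Indeed, if $c(x)\le B/2$, then $c(S_i)+c(x)\le B$ and this follows from Lemma~\ref{lem:sure}(ii). If $c(x)>B/2$, then $f(x\,|\,S_i)\le f(\{x\})\le M\le v\le\tau\,c(x)$. Hence \eqref{eq:marginals} gives
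\begin{equation}\label{eq:residual}
f(S_i\cup Q)\le f(S_i)+\tau B=f(S_i)+2v.
\end{equation}
Using Lemma~\ref{lem:two} with \eqref{eq:residual}, and then Lemma~\ref{lem:half} for the bracket,
\[
9v\le\OPT\le\big[f(O\cap S_1)+f(S_1)\big]+f(S_2)+4v\le4W+W+4v.
\]
So $W\ge v$ in this case.
\end{proof}

Apply Lemma~\ref{lem:lag} to both scans, conditioning on the first when treating the second. Together with Lemma~\ref{lem:sure}(i), it gives
\[
\tau\,\E{D}\le\e\tau\,\E{c(A_1)+c(A_2)}\le\e\,\E{f(A_1)+f(A_2)}\le2\e\,\ALG.
\]
Taking expectations in Claim~\ref{cl:main} now yields $v\le(1+2\e)\ALG$. Since $\OPT<9(1+\e)v$, the theorem follows.
\end{proof}

Theorem~\ref{thm:main} implies the three bounds of \citet{AFLLMR21} quoted in the Introduction. In fact, the single choice $\e=1/60$ gives a factor $9.455$ with $O(\log n)$ rounds and $O(n\log n)$ queries.

\section{Variants and Implications}

The proof of the main theorem is complete. Its last step uses Claim~\ref{cl:main} only as a black box, so other guarantees follow whenever the claim holds for a larger value of $v$. We give two examples.

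\subsection{Monotone Submodular Functions}

\begin{theorem}\label{thm:monotone}
If $f$ is monotone, i.e., $f(U)\le f(V)$ whenever $U\subseteq V$, then \knap has approximation factor $3(1+\e)(1+2\e)$.
\end{theorem}
\begin{proof}
Replace $9$ by $3$ in the proof of Theorem~\ref{thm:main}. Only the last display in the proof of Claim~\ref{cl:main} changes. Since $O\subseteq S_1\cup Q$, inequality \eqref{eq:residual} gives $3v\le\OPT\le f(S_1)+2v\le W+2v$.
\end{proof}

\subsection{A Better Approximation Factor}

Let $\beta\in[1,4]$. Suppose that a routine $\unmax(X)$ returns a subset of $X$ whose expected value is at least $\frac1\beta\max_{C\subseteq X}f(C)$. By Lemma~\ref{lem:half}, a uniformly random subset achieves $\beta=4$. \citet[Theorem~A.1 of the full version]{CFK19} show that, for every constant $\delta\in(0,\frac12)$ and every non-negative submodular function, one can achieve $1/\beta=\frac12-\delta$ with $O(\frac1\delta\log\frac1\delta)$ rounds and $O(\frac{n}{\delta^4}\log^3\frac1\delta)$ value queries. Taking $\delta=\e/6$ gives $\beta\le2+\e$.

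We also treat the costliest element of $O$ separately, as do \citet{YZA20}, \citet{Cui23} and \citet{Tran24}. This calls for three changes to \knap:
\begin{itemize}
\item[(a)] the threshold $\tau$ ranges over $(1+\e)^\ell M/(8B)$ for $\ell=0,1,\dots,\lfloor\log_{1+\e}(8n^2)\rfloor$;
\item[(b)] the set $R$ is computed as $\unmax(S_1)$;
\item[(c)] the candidates also include all sets $S_i\cup\{x\}$ with $i\in\{1,2\}$ and $x\in\N$, and the set $\unmax(\N_-)$, where $\N_-=\{x:c(x)\le B/n\}$.
\end{itemize}
The last candidate is the one that \citet{AFLLMR21} use for cheap elements.

\begin{theorem}\label{thm:six}
The modified algorithm has approximation factor $(4+\beta)(1+\e)(1+2\e)$. In particular, for every constant $\e\in(0,1)$ there is a $(6+O(\e))$-approximation algorithm with $O(\log n)$ adaptive rounds and $O(n\log n)$ value queries.
\end{theorem}
\begin{proof}
There are $O(\frac1\e\log n)$ parallel thresholds. Each needs two scans, one call to \unmax and one more round of $O(n)$ queries. This gives the complexity bounds.

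We may assume that $O\ne\emptyset$ and $M>0$, as otherwise $T_0$ is optimal. Let $z$ be a costliest element of $O$ and put $b=B-c(z)$, so that $c(O\setminus\{z\})\le b$. If $b\le B/n$, then $O\setminus\{z\}\subseteq\N_-$. All subsets of $\N_-$ are feasible, so $\OPT\le f(\{z\})+f(O\setminus\{z\})\le(1+\beta)\ALG$.

If $b>B/n$, then $\OPT/((4+\beta)b)$ lies between $M/(8B)$ and $n^2M/B$. Hence for one of the thresholds $\tau$, the number $v=\tau b$ satisfies $v\le\OPT/(4+\beta)<(1+\e)v$. Define $W$ and $D$ for this threshold as before. We show that Claim~\ref{cl:main} still holds.

If $c(S_i)>b$ for some $i$, then $W\ge f(A_i)\ge\tau(b-D)=v-\tau D$. Otherwise $c(S_i)+c(x)\le B$ for both $i$ and all $x\in O$. With $Q=O\setminus S_1$, Lemma~\ref{lem:sure}(ii) then gives $f(x\,|\,S_i)\le\tau\,c(x)$ for all $x\in Q\setminus S_i$. The set $P_i=S_i\cup(Q\cap\{z\})$ is a feasible candidate, and $Q\setminus P_i\subseteq O\setminus\{z\}$. By \eqref{eq:marginals} and submodularity,
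\[
f(S_i\cup Q)\le f(P_i)+\sum_{x\in Q\setminus P_i}f(x\,|\,S_i)\le W+\tau b=W+v.
\]
Lemma~\ref{lem:two} now gives $(4+\beta)v\le\OPT\le\beta W+2(W+v)$, that is, $W\ge v$. This proves the claim. As in Theorem~\ref{thm:main}, it follows that $v\le(1+2\e)\ALG$.
\end{proof}

\section{Conclusions}

Under a knapsack constraint, near-optimal adaptivity does not require searching for safe batches: a random order and a fixed multiplicative lag suffice. Lemma~\ref{lem:lag} uses nothing about the acceptance test except property \eqref{eq:good}, so it holds for threshold greedy under any downward-closed constraint. We leave open whether the factor $e+\e$ of \citet{ENV19} can be reached with $O(\log n)$ rounds and $\tilde O(n)$ queries.

\begin{thebibliography}{99}

\bibitem[Amanatidis et~al.(2021)]{AFLLMR21}
G.~Amanatidis, F.~Fusco, P.~Lazos, S.~Leonardi, A.~Marchetti-Spaccamela, and R.~Reiffenh\"auser.
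Submodular maximization subject to a knapsack constraint: Combinatorial algorithms with near-optimal adaptive complexity.
In \emph{ICML}, pages 231--242, 2021. Revised version: arXiv:2102.08327. Journal version: \emph{Theor. Comput. Sci.}, 1060:115629, 2026.

\bibitem[Badanidiyuru and Vondr\'ak(2014)]{BV14}
A.~Badanidiyuru and J.~Vondr\'ak.
Fast algorithms for maximizing submodular functions.
In \emph{SODA}, 2014.

\bibitem[Balkanski and Singer(2018)]{BS18}
E.~Balkanski and Y.~Singer.
The adaptive complexity of maximizing a submodular function.
In \emph{STOC}, pages 1138--1151, 2018.

\bibitem[Balkanski et~al.(2019)]{BRS19}
E.~Balkanski, A.~Rubinstein, and Y.~Singer.
An optimal approximation for submodular maximization under a matroid constraint in the adaptive complexity model.
In \emph{STOC}, pages 66--77, 2019.

\bibitem[Blelloch et~al.(2012)]{BFS12}
G.~E. Blelloch, J.~T. Fineman, and J.~Shun.
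Greedy sequential maximal independent set and matching are parallel on average.
In \emph{SPAA}, 2012.

\bibitem[Chen et~al.(2019)]{CFK19}
L.~Chen, M.~Feldman, and A.~Karbasi.
Unconstrained submodular maximization with constant adaptive complexity.
In \emph{STOC}, pages 102--113, 2019. Full version: arXiv:1811.06603.

\bibitem[Chen and Kuhnle(2024)]{CK24}
Y.~Chen and A.~Kuhnle.
Practical and parallelizable algorithms for non-monotone submodular maximization with size constraint.
\emph{J. Artif. Intell. Res.}, 2024. arXiv:2009.01947.

\bibitem[Cui et~al.(2023)]{Cui23}
S.~Cui, K.~Han, J.~Tang, H.~Huang, X.~Li, and A.~Zhiyuli.
Practical parallel algorithms for submodular maximization subject to a knapsack constraint with nearly optimal adaptivity.
In \emph{AAAI}, pages 7261--7269, 2023. Extended version: arXiv:2308.10656.

\bibitem[Dhulipala et~al.(2024)]{DDLM24}
L.~Dhulipala, M.~Dinitz, J.~{\L}\k{a}cki, and S.~Mitrovi\'c.
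Parallel set cover and hypergraph matching via uniform random sampling.
arXiv:2408.13362, 2024.

\bibitem[Ene et~al.(2019)]{ENV19}
A.~Ene, H.~L. Nguyen, and A.~Vladu.
Submodular maximization with matroid and packing constraints in parallel.
In \emph{STOC}, pages 90--101, 2019.

\bibitem[Feige et~al.(2011)]{FMV11}
U.~Feige, V.~S. Mirrokni, and J.~Vondr\'ak.
Maximizing non-monotone submodular functions.
\emph{SIAM J. Comput.}, 40(4):1133--1153, 2011.

\bibitem[Gupta et~al.(2010)]{GRST10}
A.~Gupta, A.~Roth, G.~Schoenebeck, and K.~Talwar.
Constrained non-monotone submodular maximization: Offline and secretary algorithms.
In \emph{WINE}, pages 246--257, 2010.

\bibitem[Mirzasoleiman et~al.(2016)]{MBK16}
B.~Mirzasoleiman, A.~Badanidiyuru, and A.~Karbasi.
Fast constrained submodular maximization: Personalized data summarization.
In \emph{ICML}, pages 1358--1367, 2016.

\bibitem[Tran et~al.(2024)]{Tran24}
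T.~D. Tran, C.~V. Pham, D.~T.~K. Ha, and P.~N.~H. Pham.
Improved parallel algorithm for non-monotone submodular maximization under knapsack constraint.
In \emph{IJCAI}, pages 1961--1969, 2024. arXiv:2409.04415.

\bibitem[Yaroslavtsev et~al.(2020)]{YZA20}
G.~Yaroslavtsev, S.~Zhou, and D.~Avdiukhin.
``Bring your own greedy''+max: Near-optimal $1/2$-approximations for submodular knapsack.
In \emph{AISTATS}, 2020.

\end{thebibliography}
\end{document}
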